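# PCTL Satisfiability Is Approximately Decidable in Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability of probabilistic CTL (PCTL) is $\Sigma^1_1$-hard, and finite satisfiability is undecidable. We show that both problems become EXPTIME-complete, for the full logic, once the quantitative thresholds are given an arbitrarily small tolerance $\delta$. Given $\varphi$ and $\delta$, our algorithm either correctly reports that $\varphi$ is unsatisfiable, or builds a model in which every quantitative threshold is met up to $\delta$ and every qualitative constraint is met exactly. If $\varphi$ has a finite model, it has such a model with $(2/\delta)^{\mathrm{poly}(|\varphi|)}$ states. Consequently, for every formula, exact satisfiability can be decided for almost all choices of its thresholds. The method extends to PCTL\*, and to the synthesis of controllers with randomised memory for Markov decision processes.

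## 1. Introduction

### 1.1 Previous results

The best known results on satisfiability of PCTL [11] are the following.

- For *qualitative* formulas, whose only bounds are $>0$ and $\ge 1$, general and finite satisfiability are EXPTIME-complete (Brázdil, Forejt, Křetínský and Kučera [2]).
- With quantitative bounds, decidability is known only for fragments. These include step-bounded formulas (Chakraborty and Katoen [3]) and parts of the $\mathbf F,\mathbf G$-fragment (Křetínský and Rotar [12]). Chodil and Kučera [4] proved a doubly exponential model bound, and hence a 2-EXPSPACE bound, for finite satisfiability of "progressive" fragments. They hoped that this approach would reach the whole logic.
- They later showed that no exact algorithm can do so. Finite satisfiability is undecidable [5], and general satisfiability is $\Sigma^1_1$-hard, even with only $\mathbf F$ and $\mathbf G$ [6].
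- Strategy synthesis for Markov decision processes (MDPs) is also undecidable [1]. For a disjunction-free safety fragment, Ohlmann, Hamel-De le Court and Belardinelli [13] give a procedure that is complete when the thresholds can be met with room to spare.

The undecidability proofs store counters in exact probabilities. They leave open whether the problem is still undecidable when $0.9$ may be replaced by $0.899999$. We show that it is not. To our knowledge, no such result was known even for the $\mathbf F,\mathbf G$-fragment.

### 1.2 New results

We use negation normal form:
$$\varphi ::= \mathit{true}\mid \mathit{false}\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid \mathbf P_{\triangleright r}[\Psi].$$
A bound $\triangleright r$ is either *qualitative* ($>0$ or $\ge1$) or *quantitative* ($\ge r$ or $>r$, with rational $0<r<1$).

In PCTL, $\Psi$ is $\mathbf X\varphi$, $\varphi\,\mathbf U\,\varphi$, the dual $\varphi\,\mathbf R\,\varphi$, or a step-bounded $\mathbf U$ or $\mathbf R$. In PCTL\*, these operators may be nested and combined with $\wedge$ and $\vee$. Every formula has an equivalent one of this form, since $\mathbf P_{\le r}[\Psi]\equiv\mathbf P_{\ge1-r}[\neg\Psi]$. The size $|\varphi|$ is the number of distinct subformulas plus the sum of the step bounds. Models are countable Markov chains, with the usual semantics.

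The **$\delta$-relaxation** $\varphi^\delta$ replaces every quantitative bound $\triangleright r$ by $>\max(r-\delta,0)$. Qualitative bounds are unchanged. Clearly $\varphi$ implies $\varphi^\delta$.

Even qualitative formulas may need infinite models, so we need a finite description of such models. A **fading chain** is given by a finite labelled set $S$, stochastic matrices $P,P'$ on $S$, and a number $\varepsilon\in(0,1)$. Its states are $S\times\mathbb N$. It moves from $(s,t)$ to $(s',t+1)$ with probability $(1-\kappa_t)P(s,s')+\kappa_tP'(s,s')$, where $\kappa_t=\varepsilon2^{-t-1}$.

All running times below omit a factor polynomial in the bit length of the input.

**Theorem A.** *Given a PCTL formula $\varphi$ and a rational $\delta\in(0,1)$, one can do each of the following in time $(2/\delta)^{\mathrm{poly}(|\varphi|)}$.*

1. *Either correctly report that $\varphi$ has no finite model, or output a model of $\varphi^\delta$ with at most $(2/\delta)^{\mathrm{poly}(|\varphi|)}$ states.*
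2. *Either correctly report that $\varphi$ has no model, or output a fading chain that is a model of $\varphi^\delta$.*

*Distinguishing "$\varphi$ is satisfiable" from "$\varphi^\delta$ is unsatisfiable" is EXPTIME-complete, whether $\delta$ is fixed or given in binary. The same holds for finite satisfiability.*

So, up to $\delta$, the small model property sought in [4] holds for all of PCTL, with a single exponential. The theorem also has a consequence for the exact problem.

**Corollary B.** *Write a PCTL formula as $\varphi(r)$, where $r\in(0,1)^k$ lists its $k\ge 1$ quantitative thresholds, regarded as independent parameters. For both general and finite satisfiability there are algorithms for the exact problem that never answer incorrectly and have the following properties.*

1. *The first answers for every rational $r$ outside a set that meets each line parallel to $(1,\dots,1)$ in at most one point.*
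2. *The second, given an integer $M\ge1$, runs in time $(2M)^{\mathrm{poly}(|\varphi|)}$. It answers for all but a fraction $k/M$ of the vectors $r\in\{\frac1{M+1},\dots,\frac M{M+1}\}^k$.*

We prove Theorem A in a more general setting. An **arena** consists of a finite set $V$ of vertices labelled with propositions, a set $V_0\subseteq V$ of initial vertices, and a polytope $\mathrm{Act}(v)$ of distributions on $V$ for each $v$. An **implementation** is a Markov chain whose states are mapped to $V$, such that from a state over $v$ the law of the next vertex lies in $\mathrm{Act}(v)$. A formula is **(finitely) realisable** if it holds at a state over $V_0$ in some (finite) implementation.

For an MDP, let $\mathrm{Act}(v)$ be the convex hull of the actions at $v$. Implementations are then the compositions of the MDP with controllers that may randomise both their actions and their memory updates. The formula is evaluated on the composed chain.

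**Theorem C.** *Statements 1 and 2 of Theorem A hold for realisability in a given arena, with time and size bound $(2|V|/\delta)^{\mathrm{poly}(|\varphi|)}$. They also hold for PCTL\*, with the exponent replaced by $2^{2^{O(|\varphi|)}}$. In particular, for a fixed formula the time is polynomial in the arena and in $1/\delta$.*

### 1.3 Method and credits

Rounding probabilities at every step fails, because errors accumulate over unbounded time. We use three devices instead.

1. We round a vector of conditional probabilities only when it has moved by more than some $\eta$. The vector is a bounded martingale in dimension $d$, so this happens $O(d/\eta^2)$ times in expectation.
2. Between roundings, we merge states according to their expected numbers of visits. This preserves exit probabilities exactly. A cut argument (Lemma 3) controls the probabilities at the merged states themselves, which nested formulas require.
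3. Different path formulas are resolved and restarted at different times. We handle this by recursion on sets of formulas. The fine precision used within one level is hidden from the next, which keeps the bound singly exponential.

Several ingredients are borrowed. The form of the problem follows $\delta$-decidability over the reals [10]. Flow programs are standard for multi-objective MDPs [9], and states are annotated with probabilities in [4, 13]. The recursion resembles Zielonka's [17]. Ordering copies of an automaton by age appears in [8]. Type elimination is classical [7], and vanishing transition probabilities are used in [2].

## 2. Preliminaries

We write $|x|$ for the maximum norm, $[d]=\{1,\dots,d\}$, and $\mathrm{Dist}(\Sigma)$ for the distributions on a finite set $\Sigma$. Runs are written $s_0s_1\dots$.

In a chain with labelling $\lambda:S\to\Sigma$, let $\mathrm{next}(s)$ be the law of $\lambda(s_1)$ given $s_0=s$. Given polytopes $A(\sigma)\subseteq\mathrm{Dist}(\Sigma)$, the state $s$ **obeys** $A$ if $\mathrm{next}(s)\in A(\lambda(s))$.

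Polytopes may be empty. They are described as projections $\{\alpha:\exists\omega\ \ M\alpha+M'\omega\le c\}$ with rational coefficients.

We use optional stopping for bounded martingales and two other standard facts.

**Fact 1** (Lévy; see [16]). *If $Y$ is a bounded measurable function of the run, then $\mathbb E[Y\mid s_0,\dots,s_n]\to Y$ almost surely. In particular, let $p_B(s)$ be the probability of visiting a set $B$ at some time $\ge1$ from $s$. Then $p_B(s_n)$ converges almost surely to the indicator of "$B$ is visited infinitely often".*

For the second assertion, let $n\ge m$. Then $p_B(s_n)$ lies between the conditional probabilities of "infinitely many visits" and of "a visit after time $m$". Let $n\to\infty$ and then $m\to\infty$.

**Fact 2.** *A finite system of non-strict linear inequalities that can be satisfied up to arbitrarily small additive error can be satisfied exactly.*

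Indeed, $\{c:\exists\omega\ M\omega\le c\}$ is a polyhedral cone, and so it is closed.

We call edge weights *conserved* at a node if their incoming and outgoing sums agree. For weights $f$, put $F(v)=\sum_wf(v,w)$.

**Lemma 3.** *Consider a finite directed graph with a set $R$ of inner nodes and a set of exits, which have no outgoing edges. Let $b\in R$ have no incoming edges. Let $f\ge0$ be conserved on $R\setminus\{b\}$, with $F(b)>0$, and suppose that all of $R$ is reachable from $b$ along edges of positive weight. Consider the walk with transition probabilities $f(v,w)/F(v)$.*

*(a) From every inner node the walk reaches an exit almost surely. From $b$, it ends at the exit $w$ with probability $\sum_vf(v,w)/F(b)$.*

*(b) Let $c$ be a real function on the nodes that vanishes on $R$. Let $g$ be real edge weights, conserved on $R\setminus\{b\}$, with*
$$|g(v,w)-f(v,w)c(w)|\le\zeta f(v,w),\qquad \Big|\sum_wg(b,w)\Big|\le\zeta F(b).$$
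*Then $H(v)=\mathbb E_v[c(\text{exit})]$ satisfies $|H(v)|\le2\zeta|R|$ for all $v\in R$.*

*Proof.* Add a virtual edge into $b$ so that $f$, and in (b) also $g$, is conserved on all of $R$.

(a) Every nonempty subset of $R$ has positive inflow, and hence positive outflow. So no subset of $R$ is closed, and the walk exits almost surely. If $H'$ is harmonic on $R$, the weights $f(v,w)H'(w)$ are conserved at every $v\in R$, since both sums equal $F(v)H'(v)$. Taking $H'$ to be the probability of ending at a given exit proves (a).

(b) The weights $j(v,w)=f(v,w)H(w)-g(v,w)$ are conserved on $R$. Let $t\ge0$ be such that $X=\{v\in R:H(v)>t\}$ is nonempty, and put $t'=\min_XH$.

- On an edge entering $X$, including the virtual edge, $j\ge(t'-\zeta)f$.
- On an edge from $X$ to $R\setminus X$, $j\le(t+\zeta)f$.
- On an edge from $X$ to an exit, $j\le\zeta f\le(t+\zeta)f$.

The inflow and outflow of $X$ are equal and positive, so $t'\le t+2\zeta$. Thus the positive values of $H$ on $R$, listed in increasing order after $0$, have gaps of at most $2\zeta$. This gives the upper bound. The lower bound is symmetric. ∎

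## 3. Objectives with a common stopping time

A **stopping system** consists of:

- disjoint nonempty finite sets $U$ of *live* classes and $T$ of *terminal* classes, with a distinguished $\bot\in T$;
- vectors $y(c)\in[0,1]^d$ for $c\in U\cup T$, where $d\ge 1$ and $y(\bot)=0$;
- polytopes $A(u)\subseteq\mathrm{Dist}(U\cup T)$ for $u\in U$.

A **process** for the system is a Markov chain labelled by classes in which live states obey $A$ and terminal states are absorbing. The **outcome** of a run is the terminal class that it reaches, or $\bot$ if it reaches none. Put $m(s)=\mathbb E_s[y(\text{outcome})]$. The process is **$\varepsilon$-accurate** if $|m(s)-y(\lambda(s))|\le\varepsilon$ at *every* state.

**Proposition 4.** *Let $0<\varepsilon\le1$ be rational and $N=|U|$. There are $K=(2Nd/\varepsilon)^{O(d)}$ and polytopes $B(u)\subseteq\mathrm{Dist}(T)$, for $u\in U$, with the following properties.*

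- **(C)** *In an $\varepsilon$-accurate process, the outcome law of every state of class $u$ lies in $B(u)$.*
- **(S)** *Every $\mu\in B(u)$ is the outcome law of a state $\iota$ of class $u$ in a $2\varepsilon$-accurate process with at most $K$ live states. All live states are reachable from $\iota$, and no transition enters $\iota$.*

*The description of $B(u)$ consists of at most $K$ homogenised copies of descriptions of the $A(u')$, and $\mathrm{poly}(K,|T|)$ further inequalities.*

### 3.1 The polytope

Put
$$\eta=\frac{\varepsilon}{20N},\qquad h=\frac{\varepsilon\eta^2}{16d},\qquad\Gamma=(h\mathbb Z\cap[0,1])^d.$$
Let $Z_0=\{u\in U:|y(u)|\le2\varepsilon\}$. Let $Z_{j+1}$ consist of those $u\in Z_j$ for which some $\alpha\in A(u)$ is supported in $Z_j$. The sequence stabilises at a set $Z$, which is computable by linear programming.

To define $B(u_0)$ we build a graph. Every node has a class, and every node $v$ except the source has a *nominal vector* $\nu(v)$.

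- The **source** $\iota$ has class $u_0$.
- There is a **block** for each $(u,a)\in U\times\Gamma$ with $|a-y(u)|\le\varepsilon+2\eta$. It contains a *head* of class $u$. It also contains one *body node* of class $u'$ for each $u'\in U$ with $|a-y(u')|\le\varepsilon+2\eta$. All its nodes have nominal vector $a$, called the *anchor* of the block.
- There are two kinds of **sinks**. Each $t\in T$ is a sink of class $t$, with nominal vector $y(t)$. For each $u\in Z$ there is a *trap* of class $u$, with nominal vector $0$.

The source has edges to all heads and sinks. A node of a block with anchor $a$ has edges to the body nodes of that block, to all sinks, and to all heads whose anchor $a'$ satisfies $|a'-a|>\eta$.

Let $K=1+N+N(N+1)|\Gamma|$. This bounds the number of nodes of live class.

Let $B(u_0)$ be the set of $\mu\in\mathrm{Dist}(T)$ for which there are edge weights $f(v,w)\ge0$ and $g(v,w)\in\mathbb R^d$ satisfying the following conditions.

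- **(L1)** $F(\iota)=1$, and $f$ and $g$ are conserved at every block node.
- **(L2)** For every non-sink $v$ of class $u$, the vector $\big(\sum_{w\text{ of class }c}f(v,w)\big)_c$ is zero or lies in $F(v)\cdot A(u)$.
- **(L3)** On every edge, $|g(v,w)-f(v,w)\nu(w)|\le2\eta f(v,w)$.
- **(L4)** For every block, with head $b$ and anchor $a$,
$$\Big|\sum_{(v,w)\text{ leaving the block}}f(v,w)\,(\nu(w)-a)\Big|\le2hF(b).$$
- **(L5)** $\mu(t)=\sum_vf(v,t)$ for all $t\in T\setminus\{\bot\}$, and $\big|\sum_t\mu(t)y(t)-y(u_0)\big|\le\varepsilon$.

These conditions are linear. For (L2), homogenise the description $M\alpha+M'\omega\le c$ of $A(u)$ to $M\alpha+M'\omega\le F(v)c$. The claim about the size of the description follows.

### 3.2 Proof of (C)

Start an $\varepsilon$-accurate process at a state of class $u_0$ with outcome law $\mu$. Let $\tau$ be the first time at which the state is terminal. The sequence $m_n=m(s_n)$ is a martingale in $[0,1]^d$.

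*Runs that never stop.* By Fact 1, $m_n\to0$ almost surely on $\{\tau=\infty\}$. On this event the class is therefore eventually always in $Z_0$.

Let $u\in Z_j\setminus Z_{j+1}$. By compactness, the mass that elements of $A(u)$ put outside $Z_j$ is bounded away from zero. By Fact 1, almost every run that visits class $u$ infinitely often is outside $Z_j$ infinitely often. By induction on $j$, almost every run with $\tau=\infty$ eventually stays in $Z$. Dominated convergence now gives
$$p_k:=\Pr(\tau>k,\ \lambda(s_k)\notin Z)\to0,\qquad q_k:=\mathbb E\big[|m_k|;\ \tau>k\big]\to0 .$$

*Mapping runs to paths.* Put $v_0=\iota$, and $v_\tau=\lambda(s_\tau)$ if $\tau<\infty$. For $1\le n<\tau$, let $a_n$ be $m_n$ rounded down to $\Gamma$.

- If $n=1$, or if $|a_n-\nu(v_{n-1})|>\eta$, let $v_n$ be the head of the block $(\lambda(s_n),a_n)$.
- Otherwise let $v_n$ be the body node of class $\lambda(s_n)$ in the block of $v_{n-1}$.

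The distance $|m_n-\nu(v_n)|$ is at most $h$ at heads, at most $\eta+h\le2\eta$ at body nodes, and zero at terminals. Together with $\varepsilon$-accuracy, this shows that the required nodes exist.

Fix $k\ge1$ and cut the path at time $\min(\tau,k)$. If $\tau>k$ and $\lambda(s_k)\in Z$, replace its last node by the trap of the same class. The resulting path ends at a sink, except with probability $p_k$. Define
$$f(v,w)=\mathbb E\sum_{n<\min(\tau,k)}\mathbf 1[v_n=v,\,v_{n+1}=w],\qquad g(v,w)=\mathbb E\sum_{n<\min(\tau,k)}\mathbf 1[v_n=v,\,v_{n+1}=w]\,m_{n+1}.$$

*Checking the conditions.*

(L1) We have $F(\iota)=1$. Since $\mathbb E[m_{n+1}\mid s_0,\dots,s_n]=m_n$, conservation of $f$ and $g$ fails only through paths that end at a block node. The error is at most $p_k$.

(L2) The vector in question equals $\mathbb E\sum_{n<\min(\tau,k)}\mathbf 1[v_n=v]\,\mathrm{next}(s_n)$. So the condition holds exactly, because $A(u)$ is closed and convex.

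(L3) This holds exactly, except on edges into traps, where the error is at most $q_k$.

(L4) Each visit to the head $b$ at a time $n<k$ begins a sojourn in its block. The sojourn ends at the first later time $n'$ at which the path is outside the block or $n'=k$. The expected number of sojourns is $F(b)$. By optional stopping, the sum of $m_{n'}-m_n$ over all sojourns has expectation zero.

Dropping the sojourns that end inside the block changes this expectation by at most $p_k$. In the others, replace $m_n$ by $a$ and $m_{n'}$ by $\nu(v_{n'})$. This costs at most $2h$ per sojourn, plus at most $q_k$ in total for those that end at traps. The result is the sum in (L4). So (L4) holds up to $p_k+q_k$.

(L5) The equations hold up to $\Pr(k<\tau<\infty)$. The inequality is $\varepsilon$-accuracy at $s_0$.

All errors tend to zero as $k\to\infty$, and the linear system does not depend on $k$. By Fact 2, $\mu\in B(u_0)$. ∎

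### 3.3 Proof of (S)

Take a solution of (L1)–(L5). Delete the block nodes that are not reachable from $\iota$ along edges with $f>0$.

This leaves a solution. The deleted set receives no flow from outside, so by conservation it sends none outside. The same argument applies to the deleted body nodes of any one surviving block, so (L4) is unaffected. Finally, $g$ vanishes wherever $f$ does, by (L3).

Give the source and the remaining block nodes the transition probabilities $f(v,w)/F(v)$. Make the terminals absorbing. Let the trap of class $u$ move among the traps according to some $\alpha\in A(u)$ supported in $Z$, and discard unreachable traps. By (L2), the result is a process.

At every sink, $m=\nu$. Traps are therefore $2\varepsilon$-accurate, because $Z\subseteq Z_0$. By Lemma 3(a) and (L5), the source has outcome law $\mu$ and is $\varepsilon$-accurate. It remains to treat block nodes.

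*Heads.* Start at a head $b_0$. Let $b_0,\dots,b_{J-1}$ be the successive heads visited, and let $b_J$ be the first sink. By Lemma 3(a) and finiteness, $\mathbb EJ<\infty$. Put $Y_n=\nu(b_n)$.

Apply Lemma 3(a) to a single block. By (L4), for $n<J$ the conditional expectation of $Y_{n+1}-Y_n$ has norm at most $2h$. Moreover $|Y_{n+1}-Y_n|>\eta$ whenever $n+1<J$. Sum the identity
$$\|Y_{n+1}\|_2^2-\|Y_n\|_2^2=\|Y_{n+1}-Y_n\|_2^2+2\langle Y_n,Y_{n+1}-Y_n\rangle$$
over $n<J$ and take expectations. This gives
$$d\ \ge\ \eta^2(\mathbb EJ-1)-4dh\,\mathbb EJ .$$
Since $4dh\le\eta^2/2$, we get $\mathbb EJ\le2+2d/\eta^2\le4d/\eta^2$. Hence
$$|m(b_0)-\nu(b_0)|=|\mathbb EY_J-Y_0|\le2h\,\mathbb EJ\le\varepsilon/2.\tag{1}$$

*All block nodes.* Fix a block with anchor $a$, and a coordinate $i$. Apply Lemma 3(b) to this block, with weights $g_i-a_if$, function $c(w)=\nu(w)_i-a_i$, and $\zeta=2\eta$. The condition on edges is (L3). The condition at the head follows from conservation and from (L3) on the edges entering the head.

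So, from any node $v$ of the block, the expected nominal vector of the first node outside the block is within $4\eta(N+1)$ of $a$. That node is a head or a sink. By (1),
$$|m(v)-a|\le4\eta(N+1)+\varepsilon/2.$$
If $v$ has class $u$, then $|a-y(u)|\le\varepsilon+2\eta$. Therefore
$$|m(v)-y(u)|\le\tfrac32\varepsilon+(4N+6)\eta\le2\varepsilon.\qquad∎$$

## 4. Objectives that restart at different times

A **tracking system** consists of a finite set $\Sigma$ of labels, polytopes $A(\sigma)\subseteq\mathrm{Dist}(\Sigma)$, and $d\ge1$ **trackers**. Tracker $i$ has:

- a set $D_i\subseteq\Sigma$ of labels that *decide* it;
- *payoffs* $r_i:D_i\to[0,1]$;
- *claims* $y_i:\Sigma\to[0,1]$.

A **model** of the system is a $\Sigma$-labelled chain whose states all obey $A$. The **value** $z_i(s)$ is the expected payoff $r_i$ at the first time $n\ge1$ with $\lambda(s_n)\in D_i$. The payoff is $0$ if there is no such time. The model is **$\varepsilon$-accurate** if $|z_i(s)-y_i(\lambda(s))|\le\varepsilon$ for all $i$ and $s$.

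**Theorem 5.** *Given a tracking system with rational data and a rational $0<\varepsilon\le\frac12$, one can compute a finite, possibly empty, $4(d+1)!\,\varepsilon$-accurate model that contains every label occurring in any $\varepsilon$-accurate model. The number of states and the running time are $(2d|\Sigma|/\varepsilon)^{O(d^2)}$.*

We need some notation. For $O\subseteq[d]$, put $D_O=\bigcup_{i\in O}D_i$. Let $\mathrm{out}_O$ be the first label in $D_O$ seen at a time $\ge1$, or $\bot$ if there is none. Write $O+i$ for $O\cup\{i\}$. Define
$$\hat y_i(\sigma)=\begin{cases}r_i(\sigma)&\sigma\in D_i,\\ y_i(\sigma)&\sigma\notin D_i,\end{cases}\qquad\hat y_i(\bot)=0,\qquad z_i^O(s)=\mathbb E_s\big[\hat y_i(\mathrm{out}_{O+i})\big].$$
Thus $z_i^O$ is the value of tracker $i$ if we stop as soon as a tracker in $O$ is decided and trust the claim made there. In particular, $z_i^\emptyset=z_i$.

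In an $\varepsilon$-accurate model, the strong Markov property gives $|z_i^O(s)-z_i(s)|\le\varepsilon$. Hence
$$|z_i^O(s)-y_i(\lambda(s))|\le2\varepsilon.\tag{2}$$

An **$O$-gadget** is a finite labelled chain consisting of:

- an *entry* with no incoming transition;
- *inner states* with labels outside $D_O$, all reachable from the entry;
- one absorbing *exit* for each label in $D_O$.

The entry and the inner states must obey $A$. The gadget is **$c$-accurate** if $|z_i^O(s)-y_i(\lambda(s))|\le c$ for all $i\in[d]$ and all non-exit states $s$.

Let $K=(2d|\Sigma|/\varepsilon)^{O(d)}$ be the bound of Proposition 4 for $d|\Sigma|$ live classes and accuracy $2\varepsilon$.

**Lemma 6.** *Let $O\subseteq[d]$ and $k=d-|O|$. There are polytopes $B_O(\sigma)\subseteq\mathrm{Dist}(D_O\cup\{\bot\})$, for $\sigma\in\Sigma$, with the following properties.*

- **(C)** *In an $\varepsilon$-accurate model, the law of $\mathrm{out}_O$ from any state $s$ lies in $B_O(\lambda(s))$.*
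- **(S)** *Every $\mu\in B_O(\sigma)$ is the law of $\mathrm{out}_O$ from the entry of a $4(k+1)!\,\varepsilon$-accurate $O$-gadget. The gadget has entry label $\sigma$ and at most $K^{k+1}$ non-exit states.*

*Proof.* We use induction on $k$. In each case we apply Proposition 4, with accuracy $2\varepsilon$, to a stopping system with $T=D_O\cup\{\bot\}$. Each live class will carry a label $\sigma$. In a coordinate $l\in O$, its vector is $y_l(\sigma)$, and the vector of a terminal class $t$ is $\hat y_l(t)$. All other coordinates are zero.

**Case $k=0$.** The live classes are a separate copy of $\Sigma$. The polytope of $\sigma$ is $A(\sigma)$, where a successor label is read as terminal if it is in $D_O$, and as live otherwise. Put $B_O(\sigma)=B(\sigma)$.

Take an $\varepsilon$-accurate model and redirect each transition into a label of $D_O$ to the corresponding terminal. By (2), this gives a $2\varepsilon$-accurate process, which proves (C). The process supplied by Proposition 4(S) is a $4\varepsilon$-accurate gadget, which proves (S).

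**Case $k\ge1$.** Fix a cyclic order $i\mapsto i^+$ on $[d]\setminus O$. The live classes are the pairs $(\sigma,i)$ with $i\notin O$. We call $i$ the *pointer*.

The polytope of $(\sigma,i)$ is $B_{O+i}(\sigma)$. Here a result $\sigma'$ is read as terminal if $\sigma'\in T$, and as the live class $(\sigma',i^+)$ otherwise. Fix $i_0\notin O$ and put $B_O(\sigma)=B((\sigma,i_0))$.

*Proof of (C).* From an $\varepsilon$-accurate model, build a chain with live states $(s,i)$. One step from $(s,i)$ runs the model until its next visit to $D_{O+i}$, at a state $s'$ say. The step leads to the terminal $\lambda(s')$ if that label is in $D_O$, and to $(s',i^+)$ otherwise. It leads to $\bot$ if there is no such visit.

By the induction hypothesis, this chain is a process. Its outcome is $\mathrm{out}_O$, and it is $2\varepsilon$-accurate by (2). Now apply Proposition 4(C).

*Proof of (S).* Proposition 4(S) gives a $4\varepsilon$-accurate process with outcome law $\mu$. For each live state $v$, of class $(\sigma,i)$, the law $\mathrm{next}(v)$ corresponds to some $\mu_v\in B_{O+i}(\sigma)$. By induction, $\mu_v$ is produced by a $c$-accurate $(O+i)$-gadget $G_v$, where $c=4\,k!\,\varepsilon$.

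Take the disjoint union of the $G_v$. Redirect each transition of $G_v$ into an exit $\sigma'$ as follows.

- If $\sigma'\in D_O$, send it to the exit $\sigma'$ of the new gadget.
- Otherwise split it among the entries of the gadgets $G_{v'}$, where $v'$ ranges over the successors of $v$ of class $(\sigma',i^+)$. The split is proportional to the transition probabilities from $v$. Such successors exist because $\mu_v(\sigma')>0$.

Successor labels are unchanged, so the result is an $O$-gadget whose entry is that of $G_\iota$. It has at most $K\cdot K^k$ non-exit states.

The sequence of entries visited is distributed like a run of the process, where staying in one $G_v$ forever corresponds to a move to $\bot$. So $\mathrm{out}_O$ has law $\mu$. Moreover, at the entry $s'$ of any $G_{v'}$,
$$|z_l^O(s')-y_l(\lambda(s'))|\le4\varepsilon\qquad\text{for }l\in O.\tag{3}$$

It remains to bound $e_l(s)=|z_l^O(s)-y_l(\lambda(s))|$ for all $l$ and all non-exit states $s$. Let $s$ lie in a subgadget $G_v$ with pointer $i$. Compare $z_l^O(s)$, computed in the new gadget, with $z_l^{O+i}(s)$, computed in $G_v$.

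The payoffs differ only on runs whose first label in $D_{O+i+l}$ lies in $D_i\setminus D_{O+l}$. At that moment the run is at the entry $s'$ of a subgadget with pointer $i^+$. The payoff $y_l(\lambda(s'))$ is then replaced, in expectation, by $z_l^O(s')$. Therefore
$$e_l(s)\le c+\max_{s'}e_l(s'),\tag{4}$$
where $s'$ ranges over the entries with pointer $i^+$, and an empty maximum is zero. If $l=i$ there are no such runs, so $e_l(s)\le c$.

For $l\in O$, (3) and (4) give $e_l(s)\le c+4\varepsilon$. For $l\notin O$, the pointer equals $l$ after at most $k-1$ advances, so iterating (4) gives $e_l(s)\le kc$. Both bounds are at most $4(k+1)!\,\varepsilon$. ∎

*Proof of Theorem 5.* An $\emptyset$-gadget has no exits, so it is a model, and the two notions of accuracy agree. Output the disjoint union of one such gadget for each $\sigma$ with $B_\emptyset(\sigma)\ne\emptyset$. By Lemma 6, it has the required properties and at most $|\Sigma|K^{d+1}$ states.

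There are $2^d$ sets $O$. Each of the $d+1$ levels multiplies the length of the descriptions by at most $\mathrm{poly}(K,|\Sigma|)$. So all the linear programs, including those that compute the sets $Z$, can be solved within the stated time.

Bit lengths do not blow up when the gadgets are extracted. A solution of the system for $B_O(\sigma)$ already contains, after division by $F(v)$, a solution for the subgadget at each non-trap node $v$. For traps we use the solutions found when computing $Z$. Every output probability is thus a product of $O(d)$ quotients of sums of coordinates of these solutions. ∎

## 5. From formulas to trackers

Fix an arena, a formula $\varphi$, and $\delta\in(0,1)$. We build a tracking system in two variants, *general* and *finite*.

### 5.1 Types, automata and slots

A **type** is a pair $\ell=(v,\Phi)$, where $v\in V$ and $\Phi$ is a set of state subformulas of $\varphi$ such that:

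- $\mathit{false}\notin\Phi$, and all literals in $\Phi$ hold at $v$;
- $\Phi$ contains both conjuncts of each of its conjunctions;
- $\Phi$ contains at least one disjunct of each of its disjunctions.

For each subformula $\theta=\mathbf P_{\triangleright r}[\Psi]$, read $\Psi$ as a property of type sequences, interpreting each maximal state subformula $\chi$ as "$\chi\in\Phi$". Take a complete deterministic parity automaton for this property, with initial state $q_\theta$. Its states carry priorities, and it accepts when the largest priority seen infinitely often is even.

Let $Q$ be the disjoint union of these automata, with transition function $\Delta$, and put $n=|Q|$. We may assume $n\ge1$. For PCTL, each automaton needs $O(1)$ states plus the step bound, so $n\le\mathrm{poly}(|\varphi|)$. For PCTL\*, the standard translations of LTL give $n\le2^{2^{O(|\varphi|)}}$ [14, 15].

We keep the automaton states in numbered **slots**, given by a bijection $\pi:[n]\to Q$. The **update** of $\pi$ by a type $\ell'$ is the following pair $(\pi',\rho')$.

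- To form $\pi'$, list $\Delta(\pi(1),\ell'),\dots,\Delta(\pi(n),\ell')$. Keep only the first occurrence of each state, and append the missing states in a fixed order.
- Let $\rho'(k)$ be the position of $\Delta(\pi(k),\ell')$ in $\pi'$.

A copy of the automaton in slot $k$ thus moves to slot $\rho'(k)$, and $\rho'(k)\le k$.

### 5.2 The tracking system

There will be $d\le6n^2$ trackers. Let $1/\varepsilon$ be the least even integer greater than $18(n+3)(d+1)!/\delta$, and put $\beta=9(d+1)!\,\varepsilon$. Then
$$(n+3)\beta<\delta/2<1/2.\tag{5}$$

A label is a tuple $\sigma=(\ell,\pi,\rho,y)$. Here $\ell=(v,\Phi)$ is a type, $\pi:[n]\to Q$ is a bijection, $\rho:[n]\to[n]$ satisfies $\rho(k)\le k$, and $y\in\{0,\varepsilon,2\varepsilon,\dots,1\}^d$ lists the claims.

For each slot $k$ and each even priority $p$ occurring in $Q$, there are the following **basic trackers**. We write $\xi_k$ for the claim of $\mathrm{Acc}_k$. Slot $k$ is **settled** if the claim of $\mathrm{Bad}_{k,p}$ is at most $\varepsilon$ for some $p$.

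| Tracker | Decided by the labels in which | Payoff |
|---|---|---|
| $\mathrm{Rec}_{k,p}$ | $\pi(k)$ has priority $p$ | $1$ |
| $\mathrm{Bad}_{k,p}$ | $\rho(k)<k$, or $\pi(k)$ has priority $>p$, or the claim of $\mathrm{Rec}_{k,p}$ is $<\frac12$ | $1$ |
| $\mathrm{Acc}_k$ | $\rho(k)<k$, or slot $k$ is settled | $\xi_{\rho(k)}$ |

In the finite variant, each basic tracker $i$ also has a companion $\mathrm{End}_i$. It is decided on $D_i\cup\{\sigma:y_i(\sigma)=0\}$, its payoff is $1$, and its claim is always $1$.

The set $\Sigma$ consists of the labels that satisfy the following threshold condition.

- **(H)** Let $\theta=\mathbf P_{\triangleright r}[\Psi]\in\Phi$ and $\pi(k)=\Delta(q_\theta,\ell)$. If the bound is $\ge1$, then $\xi_k=1$. Otherwise $\xi_k>0$ and $\xi_k\ge r-\varepsilon$.

The polytope $A(\sigma)$ consists of the distributions whose vertex marginal lies in $\mathrm{Act}(v)$ and which are supported on labels $\sigma'=(\ell',\pi',\rho',y')$ satisfying:

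- **(E0)** $(\pi',\rho')$ is the update of $\pi$ by $\ell'$.
- **(E1)** For every $k$, if $\xi_k=1$ then $\xi'_{\rho'(k)}=1$.
- **(E2)** In the finite variant only: for every basic tracker $i$, if $y_i(\sigma)=0$ then $\hat y_i(\sigma')=0$.

Every model of the system is an implementation of the arena. Call a label **initial** if $v\in V_0$ and $\varphi\in\Phi$.

The *restriction* of the system to $\Sigma'\subseteq\Sigma$ uses the polytopes $A(\sigma)\cap\mathrm{Dist}(\Sigma')$. Its *graph* has an edge $\sigma\to\sigma'$ if some distribution in the restricted polytope of $\sigma$ gives $\sigma'$ positive probability. A model of the restriction is **full** if, for every edge $\sigma\to\sigma'$, every state labelled $\sigma$ has a successor labelled $\sigma'$.

A label $\sigma$ is **justified in $\Sigma'$** if the following holds for each $k$ with $\xi_k>0$. This graph contains a path $\sigma=\sigma_0\to\dots\to\sigma_j$, with $j\ge0$, such that $\xi_{k_j}(\sigma_j)\ge\frac12$. Here $k_0=k$ and $k_t=\rho_t(k_{t-1})$, where $\rho_t$ is the component of $\sigma_t$.

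For a state $s$, let $x_k(s)$ be the probability that the automaton, started in the state $\pi(k)$ of $s$, accepts the types of $s_1s_2\dots$. Given $s_0,\dots,s_t$, the conditional probability of this event is $x_{k_t}(s_t)$, with $k_t$ as above.

### 5.3 Completeness

**Lemma 7.** *If $\varphi$ is realisable, the general system has a $2\varepsilon$-accurate model whose set of labels $\Sigma^\circ$ contains an initial label, and all of whose labels are justified in $\Sigma^\circ$. If $\varphi$ is finitely realisable, the same holds for the finite variant.*

*Proof.* Take an implementation realising $\varphi$. Give each state the type consisting of its vertex and the subformulas true at it. Form the product with the pairs $(\pi,\rho)$, updated as in (E0). The product is finite if the implementation is.

Let $\mathrm{rd}$ fix $0$ and $1$, and send each number in $(0,1)$ to a nearest element of $\{\varepsilon,\dots,1-\varepsilon\}$. Define the claims in three rounds.

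1. The claim of each Rec tracker is $\mathrm{rd}$ of its value. This determines where the Bad trackers are decided.
2. The claim of each Bad tracker is $\mathrm{rd}$ of its value.
3. Put $\xi_k=\mathrm{rd}(x_k(s))$.

Condition (H) holds because $x_k(s)=\Pr_s(\Psi)$ for the slot named there. Conditions (E1) and (E2) hold because $\mathrm{rd}$ returns $0$ or $1$ only on these same inputs, and an event of probability $0$ or $1$ keeps that probability after a transition. So we have a model.

Let $\tau\ge1$ be the time at which $\mathrm{Acc}_k$ is decided. We claim that
$$x_k(s)=\mathbb E_s\big[x_{\rho_\tau(k)}(s_\tau);\ \tau<\infty\big].\tag{6}$$
The copy of the automaton stays in slot $k$ before time $\tau$. So it suffices to show that the event "the copy accepts and $\tau=\infty$" has probability zero.

On that event, the copy stays in slot $k$ forever, and its largest recurring priority $p$ is even. By Fact 1, the value of $\mathrm{Rec}_{k,p}$ almost surely tends to $1$. Hence $\mathrm{Bad}_{k,p}$ is decided only finitely often. By Fact 1 again, its value almost surely tends to $0$. Then slot $k$ is eventually settled, contradicting $\tau=\infty$. This proves (6).

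By (6), the value of $\mathrm{Acc}_k$ is within $\varepsilon$ of $x_k$, and so within $2\varepsilon$ of $\xi_k$. The Rec and Bad trackers are $\varepsilon$-accurate by construction.

In the finite case, almost every run enters a bottom strongly connected component and visits all its states infinitely often. If the component has no label in $D_i$, then the claim of $i$ is $0$ throughout it. (For $\mathrm{Acc}_k$ this follows from (6).) So $\mathrm{End}_i$ has value $1$ everywhere, as claimed.

Finally, if $\xi_k>0$ then $x_k(s)>0$. By Fact 1, some finite path from $s$ has $x_{k_j}(s_j)>\frac12$. Its labels give the required justification. ∎

### 5.4 Soundness

**Lemma 8.** *Suppose that every label of $\Sigma'$ is justified in $\Sigma'$. In a full $\beta$-accurate model of the restriction to $\Sigma'$, every state of type $(v,\Phi)$ satisfies $\chi^\delta$ for all $\chi\in\Phi$.*

*Proof.* *Settled slots.* Suppose that slot $k$ is settled at $s$, with witness $p$. The value of $\mathrm{Bad}_{k,p}$ at $s$ is at most $\varepsilon+\beta\le2\beta$.

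Consider a run on which this tracker is never decided. The copy stays in slot $k$, and at times $\ge1$ it sees no priority above $p$. At those times the value of $\mathrm{Rec}_{k,p}$ is at least $\frac12-\beta>0$. By Fact 1, almost every such run sees $p$ infinitely often, and so is accepted. Thus $x_k(s)\ge1-2\beta\ge\xi_k-2\beta$.

*All slots.* We show by induction on $k$ that at every state
$$x_k\ge\xi_k-(k+2)\beta.\tag{7}$$
Let $\tau$ be the time at which $\mathrm{Acc}_k$ is decided. If $\tau<\infty$, then either $\rho_\tau(k)<k$, or $\rho_\tau(k)=k$ and slot $k$ is settled. In both cases $x_{\rho_\tau(k)}(s_\tau)$ is at least the payoff minus $(k+1)\beta$. Hence
$$x_k(s)\ge\mathbb E_s\big[x_{\rho_\tau(k)}(s_\tau);\ \tau<\infty\big]\ge z_{\mathrm{Acc}_k}(s)-(k+1)\beta\ge\xi_k-(k+2)\beta.$$

*Thresholds.* We draw three consequences from (5) and (7).

- If $\xi_k=1$, then by (E1) the claim of the copy's slot remains $1$ along every run. Its conditional acceptance probability therefore stays above $\frac12$. By Fact 1, $x_k(s)=1$.
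- If $\xi_k>0$, justification and fullness give a path to a state at which the copy's slot has claim at least $\frac12$. The acceptance probability there is positive, so $x_k(s)>0$.
- If $\xi_k\ge r-\varepsilon$, then $x_k(s)\ge r-(n+3)\beta>r-\delta$.

Let $\mathbf P_{\triangleright r}[\Psi]\in\Phi$. By (H) and these consequences, the probability that the type sequence from $s$ satisfies $\Psi$ meets the corresponding bound of $\varphi^\delta$.

We finish by induction on $\chi$. Literals and Boolean connectives follow from the definition of types. Let $\chi=\mathbf P_{\triangleright r}[\Psi]$. The formula $\Psi$ is monotone in its maximal state subformulas. So, by the induction hypothesis, every run whose type sequence satisfies $\Psi$ satisfies $\Psi^\delta$. Hence $s\models\chi^\delta$. ∎

## 6. The algorithm

*Proof of Theorem C.* Build the general or the finite variant, as appropriate. Start with $\Sigma'=\Sigma$ and repeat the following until nothing is deleted or $\Sigma'$ is empty.

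1. Apply Theorem 5, with accuracy $2\varepsilon$, to the restriction to $\Sigma'$. This gives a finite $\gamma$-accurate model $\mathcal M$, where $\gamma=8(d+1)!\,\varepsilon$.
2. Delete from $\Sigma'$ every label that does not occur in $\mathcal M$ or is not justified in $\Sigma'$.

Justification is a reachability question on $\Sigma'\times[n]$. There are at most $|\Sigma|+1$ rounds.

If $\varphi$ is (finitely) realisable, no label of the set $\Sigma^\circ$ from Lemma 7 is ever deleted. So if no initial label survives, we correctly report that $\varphi$ is not (finitely) realisable.

Otherwise, every surviving label is justified and occurs in the last model $\mathcal M$. Let $P$ be the transition matrix of $\mathcal M$. By Lemma 8, it suffices to make $\mathcal M$ full while losing at most $\varepsilon$ in accuracy, since $\gamma+\varepsilon\le\beta$.

For each $\sigma\in\Sigma'$, choose a state $s_\sigma$ with that label. Also choose $\alpha_\sigma\in A(\sigma)\cap\mathrm{Dist}(\Sigma')$ that is positive on all graph successors of $\sigma$, by averaging one witness for each successor. Define
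$$P'(s,s_{\sigma'})=\alpha_{\lambda(s)}(\sigma'),$$
and let all other entries of $P'$ be zero. By convexity, mixtures of $P$ and $P'$ obey $A$. They are full whenever $P'$ has positive weight.

**General variant.** Output the fading chain given by $P$, $P'$ and $\varepsilon$. From any state, it can be coupled with $\mathcal M$ so that the runs agree forever, except with probability at most $\sum_t\kappa_t=\varepsilon$. So every value changes by at most $\varepsilon$.

**Finite variant.** In $\mathcal M$, each $\mathrm{End}_i$ has value at least $1-\gamma>0$ at every state. Since $\mathcal M$ is finite, the time $\tau_i$ at which $\mathrm{End}_i$ is decided has finite expectation. Compute the largest such expectation $L\ge 1$, over all $i$ and all starting states, by solving linear equations. Output the finite chain
$$(1-\kappa)P+\kappa P',\qquad\kappa=\varepsilon/L.$$

In any model, if $\tau_i<\infty$ then tracker $i$ pays exactly $\hat y_i(\lambda(s_{\tau_i}))$. This is clear if that label is in $D_i$. Otherwise its claim is $0$, and by (E2) any later payoff is $0$ as well.

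So the payoffs of both $i$ and $\mathrm{End}_i$ are determined by the run up to time $\tau_i$. The two chains can be coupled to agree up to that time, except with probability at most $\kappa L=\varepsilon$. Again, every value changes by at most $\varepsilon$.

**Complexity.** We have $d\le6n^2$, $\ 1/\varepsilon\le2^{\mathrm{poly}(n)}/\delta$, and
$$|\Sigma|\le|V|\cdot2^{|\varphi|}\cdot n!\cdot n^n\cdot(1/\varepsilon+1)^d.$$
By Theorem 5, the running time and the number of states of $\mathcal M$ are $(2|V|/\delta)^{\mathrm{poly}(n+|\varphi|)}$. Substituting the bounds on $n$ from Section 5.1 completes the proof. ∎

*Proof of Theorem A.* Let $V=V_0$ be the set of valuations of the propositions in $\varphi$, and let $\mathrm{Act}(v)=\mathrm{Dist}(V)$. Every Markov chain implements this arena, and $|V|\le2^{|\varphi|}$. Theorem C gives both algorithms. Their running time is exponential in the input length even when $\delta$ is written in binary.

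For qualitative formulas $\varphi^\delta=\varphi$. So EXPTIME-hardness of both problems follows from [2]. ∎

*Proof of Corollary B.* Write $\mathbf 1=(1,\dots,1)$. For a given $\delta$, perform two tests using Theorem A.

- Run the algorithm on $\varphi(r)$. If it reports unsatisfiability, answer "no".
- If $r+\delta\mathbf 1\in(0,1)^k$, run it on $\varphi(r+\delta\mathbf 1)$. If it returns a model, that model satisfies $\varphi(r)$ exactly, so answer "yes".

Both answers are correct.

Lowering thresholds preserves satisfiability. So on each line parallel to $\mathbf 1$ that meets the open cube there is a critical point $c$, in the closed cube, with the following property. The points of the open cube on this line are satisfiable strictly below $c$ and unsatisfiable strictly above $c$. Write $r=c+t\mathbf 1$.

If $t<-\delta$, then $r+\delta\mathbf 1$ lies in the open cube and is satisfiable, so the second test answers. If $t>\delta$, then $\varphi(r-\delta\mathbf 1)$ is unsatisfiable. So is $\varphi(r)^\delta$, which implies it, and therefore the first test answers. Both tests can fail only if $|t|\le\delta$.

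For statement 1, try $\delta=\frac12,\frac14,\dots$. This halts unless $r$ is critical.

For statement 2, take $\delta=1/(3(M+1))$. Each line then contains at most one grid point at which both tests fail. At most $kM^{k-1}$ lines meet the grid, because the lowest grid point on a line has a coordinate equal to $1/(M+1)$. The grid has $M^k$ points, so the fraction of failures is at most $k/M$. ∎

## 7. Scope and open questions

The tolerance cannot be removed, by [5, 6]. Corollary B locates the obstruction: every instance that our procedure leaves undecided lies exactly on the boundary between satisfiable and unsatisfiable thresholds. Satisfiable formulas that essentially use an equality $\mathbf P_{=r}$ with $0<r<1$ are typical boundary instances.

Theorem C uses convexity, and so relies on randomised memory updates. It does not cover the semantics of [1], in which the state of the controller is determined by the history of the MDP. We leave approximate synthesis under that semantics open.

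For PCTL\* satisfiability we obtain triply exponential time, and for PCTL with step bounds in binary we obtain doubly exponential time. We do not claim that these two bounds are optimal.

## References

1. T. Brázdil, V. Brožek, V. Forejt, A. Kučera. Stochastic games with branching-time winning objectives. LICS 2006.
2. T. Brázdil, V. Forejt, J. Křetínský, A. Kučera. The satisfiability problem for probabilistic CTL. LICS 2008.
3. S. Chakraborty, J.-P. Katoen. On the satisfiability of some simple probabilistic logics. LICS 2016.
4. M. Chodil, A. Kučera. The satisfiability problem for a quantitative fragment of PCTL. arXiv:2107.03794, 2021.
5. M. Chodil, A. Kučera. The finite satisfiability problem for PCTL is undecidable. LICS 2024; Journal of the ACM, 2026. See also arXiv:2404.10648.
6. M. Chodil, A. Kučera. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. ICALP 2025. arXiv:2504.19207.
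7. E. A. Emerson, J. Y. Halpern. Decision procedures and expressiveness in the temporal logic of branching time. Journal of Computer and System Sciences 30, 1985.
8. J. Esparza, J. Křetínský. From LTL to deterministic automata: a Safraless compositional approach. CAV 2014.
9. K. Etessami, M. Kwiatkowska, M. Y. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. Logical Methods in Computer Science 4(4), 2008.
10. S. Gao, J. Avigad, E. M. Clarke. Delta-decidability over the reals. LICS 2012.
11. H. Hansson, B. Jonsson. A logic for reasoning about time and reliability. Formal Aspects of Computing 6, 1994.
12. J. Křetínský, A. Rotar. The satisfiability problem for unbounded fragments of probabilistic CTL. CONCUR 2018. arXiv:1806.11418.
13. G. Ohlmann, E. Hamel-De le Court, F. Belardinelli. Synthesis of safety specifications for probabilistic systems. arXiv:2511.16579, 2025.
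14. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. Logical Methods in Computer Science 3(3), 2007.
15. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. Information and Computation 115, 1994.
16. D. Williams. *Probability with Martingales.* Cambridge University Press, 1991.
17. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theoretical Computer Science 200, 1998.
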